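\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\RO}{\operatorname{RO}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ls}{\operatorname{Ls}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}

\begin{document}

\title[Metric characterization of I-favorable spaces]
{Metric characterization of I-favorable spaces and a problem of
Heindorf and Shapiro}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{I-favorable spaces, skeletal maps, $\kappa$-metrics,
absolutes, Freese--Nation property}
\subjclass{Primary 54C10; Secondary 54B35, 06E15, 91A44}

\begin{abstract}
We prove that a compactum is I-favorable if and only if it is quasi
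$\kappa$-metrizable, and we extend this characterization to all
Tychonoff spaces. The word ``quasi'' cannot be removed, even up to
co-absoluteness: there is, in ZFC, a zero-dimensional I-favorable
compactum of weight $\aleph_2$ which is not co-absolute to any
continuous image of a $\kappa$-metrizable compactum and does not have
the $\pi$-FNS property. The weight is the least possible. This
answers questions of Heindorf and Shapiro, of Valov, and of B\k{a}k
and Kucharski.
\end{abstract}

\maketitle

\section{Introduction}

All spaces below are Tychonoff and all maps between spaces are
continuous. We write $\RO(X)$ for the complete Boolean algebra of
regular open subsets of $X$. Two compacta are co-absolute exactly when
these algebras are isomorphic.

In the $n$-th round of the open-open game of Daniels, Kunen and Zhou
\cite{dkz}, Player I picks a non-empty open set $A_n\subset X$ and
Player II answers with a non-empty open set $B_n\subset A_n$. The
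space $X$ is {\em I-favorable} if Player I can force
$\bigcup_nB_n$ to be dense. Nothing changes if the players are
confined to a $\pi$-base, for instance to the co-zero sets. Extending
a theorem of Kucharski and Plewik \cite{kp} on compacta, Valov
\cite[Theorem 1.1]{v1} showed that $X$ is I-favorable iff it is
skeletally generated, iff all its $C^*$-embeddings are $\pi$-regular.
He later removed the restriction to $C^*$-embeddings \cite{v3}.

These results parallel the spectral and the external descriptions of
Shchepin's $\kappa$-metrizable compacta \cite{s1,s2,s3}. Two stronger
statements have remained open. The first is a metric description of
I-favorable compacta by quasi $\kappa$-metrics. It was stated in
\cite[Theorem 1.4]{v3}, but the proof that such metrics exist was
withdrawn in \cite{v4}, where a description by the less restrictive
weak $\kappa$-metrics is given instead. The second says that every
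I-favorable compactum is co-absolute to a $\kappa$-metrizable one.
This was asked by Heindorf and Shapiro \cite[p.~140]{hs} for
zero-dimensional compacta, and by Valov \cite[Question 1.1]{v2} in
general. We prove the first statement and disprove the second.

\begin{thm}\label{main}
The following properties of a space $X$ are equivalent:
\begin{itemize}
\item[(i)] $X$ is I-favorable;
\item[(ii)] every compactification of $X$ is quasi $\kappa$-metrizable;
\item[(iii)] $X$ admits a uniform quasi $\kappa$-metric;
\item[(iv)] Player I has a winning strategy whose moves depend only on
the closure of the union of the previous moves of Player II.
\end{itemize}
In particular, a compactum is I-favorable iff it is quasi
$\kappa$-metrizable.
\end{thm}

A {\em quasi $\kappa$-metric} \cite{v3,v4} is a non-negative function
$\rho(x,C)$ of a point and a regular closed set. We use the equivalent
function $d(x,u)=\rho(x,X\setminus u)$, $u\in\RO(X)$, for which the
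axioms read as follows:
\begin{itemize}
\item[(1)] $\{x:d(x,u)>0\}$ is a dense subset of $u$;
\item[(2)] $d(x,u)\leq d(x,v)$ whenever $u\subset v$;
\item[(3)] each function $d(\cdot,u)$ is continuous;
\item[(4)] $d(x,\bigwedge_i u_i)=\inf_i d(x,u_i)$ for every decreasing
transfinite family $\{u_i\}$.
\end{itemize}
If the set in (1) always equals $u$, then $d$ is a {\em
$\kappa$-metric}. It is {\em regular} if it satisfies the triangle
inequality
\begin{itemize}
\item[(5)] $d(x,u)\leq d(x,v)+\sup\{d(y,u):y\notin v\}$, where
$\sup\varnothing=0$.
\end{itemize}
We call $d$ {\em uniform} if it is bounded and, for every decreasing
sequence $\{u_n\}$, the functions $d(\cdot,u_n)$ converge uniformly to
$d(\cdot,\bigwedge_nu_n)$. Replacing $d$ by $\min\{d,1\}$ preserves
(1)--(4), and on a compactum uniform convergence follows from Dini's
theorem. An uncountable discrete space shows that uniformity cannot be
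dropped from (iii). That quasi $\kappa$-metrizable compacta are
I-favorable is due to Valov \cite{v3,v4}; the main new implication is
(i)$\Rightarrow$(ii).

Our second theorem rules out three natural ways of strengthening
Theorem \ref{main}.

\begin{thm}\label{example}
There is a zero-dimensional I-favorable compactum $X$ of weight
$\aleph_2$ such that $\RO(X)$ is not isomorphic to a complete
subalgebra of $\RO(T)$ for any space $T$ of the following types:
\begin{itemize}
\item[(a)] a continuous image of a $\kappa$-metrizable compactum;
\item[(b)] a compactum with a regular quasi $\kappa$-metric;
\item[(c)] a space with the $\pi$-FNS property.
\end{itemize}
\end{thm}

Here $T$ has the {\em $\pi$-FNS property} \cite{bk} if there are a
$\pi$-base $\mathcal P$ and finite sets $s(U)\subset\mathcal P$,
$U\in\mathcal P$, such that any disjoint $U,V\in\mathcal P$ are
contained in disjoint members of $s(U)\cap s(V)$. B\k{a}k and
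Kucharski proved that compacta with this property are skeletally
generated, and asked about the converse \cite[Question 2]{bk}. Together
with known results for weight $\aleph_1$, Theorem \ref{example} gives
the exact range of both conjectured statements.

\begin{cor}\label{range}
Each of the following assertions holds if and only if
$\tau\leq\aleph_1$:
\begin{itemize}
\item[(i)] all I-favorable compacta of weight $\leq\tau$ are
co-absolute to $\kappa$-metrizable compacta;
\item[(ii)] all I-favorable compacta of weight $\leq\tau$ have the
$\pi$-FNS property.
\end{itemize}
\end{cor}

The closest earlier examples are the semi-Cohen algebras of Zapletal
\cite{z} and of Balcar, Jech and Zapletal \cite[Theorem 5.2]{bjz},
which have no complete embedding into a Cohen algebra. The second of
them has density $\aleph_2$. Since free algebras are rc-filtered, the
next corollary, stated in the terminology of \cite{hs}, excludes a
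wider class of target algebras.

\begin{cor}\label{boolean}
There is a regularly filtered Boolean algebra of cardinality
$\aleph_2$ whose completion has no complete embedding into the
completion of a subalgebra of an rc-filtered algebra.
\end{cor}

Our results leave the following open.

\smallskip\noindent
{\bf Question.} Is every compactum with a regular quasi
$\kappa$-metric co-absolute to a $\kappa$-metrizable compactum?

\section{Quasi $\kappa$-metrics on inverse limits}

A map is {\em skeletal} if the image of every non-empty open set is
somewhere dense. Under such a map, preimages of nowhere dense sets are
nowhere dense. We use two standard facts from \cite{dkz}: I-favorable
spaces are ccc, and I-favorability depends only on the algebra
$\RO(X)$ (see also \cite[Section 2]{v2}). We also need the following
decomposition.

\begin{thm}[{\cite[Theorem 2.6 and Lemma 2.3]{v1}}]\label{system}
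An I-favorable compactum of uncountable weight $\tau$ is the limit of
a continuous well-ordered inverse system $\{X_\alpha:\alpha<\tau\}$ of
I-favorable compacta of weight $<\tau$, in which the bonding maps and
the limit projections are skeletal surjections.
\end{thm}

In the rest of this section $X$ is a ccc compactum and $\B=\RO(X)$.
If $\F$ is an ultrafilter on a set $I$ and $u_i\in\B$ for $i\in I$, put
$$\Ls u_i=\bigwedge_{S\in\F}\ \bigvee_{i\in S}u_i.$$
The notation $\lim$ and the words ``almost all'' refer to $\F$. Let
$\mathbb A$ be a complete subalgebra of $\B$. For a function
$d\colon X\times\mathbb A\to[0,1]$ consider the condition
\begin{itemize}
\item[(6)] $\lim d(x_i,u_i)\leq d(\lim x_i,\Ls u_i)$ for every
ultrafilter and all $x_i\in X$, $u_i\in\mathbb A$.
\end{itemize}
It is a form of Shchepin's axiom for capacities, see \cite{s2} and
\cite[Section 2]{v4}.

\begin{lem}\label{ultra}
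Conditions $(2)$--$(4)$ imply $(6)$. Conversely, $(2)$ and $(6)$ imply
$(4)$ and the upper semicontinuity of all functions $d(\cdot,u)$.
\end{lem}

\begin{proof}
Assume (2)--(4), and let $x=\lim x_i$ and $v_S=\bigvee_{i\in S}u_i$.
By ccc there is a decreasing sequence $S_n\in\F$ with
$\bigwedge_nv_{S_n}=\Ls u_i$. For every $n$,
$$\lim d(x_i,u_i)\leq\lim d(x_i,v_{S_n})=d(x,v_{S_n}),$$
and (4) gives (6). For the converse, (6) with constant $u_i$ is upper
semicontinuity. To get (4), apply (6) with constant $x_i$ to an
ultrafilter containing all final segments of the index set.
\end{proof}

Now let $\tau$ be an infinite cardinal and let $X$ be the limit of a
continuous inverse system $\{X_\alpha:\alpha<\tau\}$ of compacta, with
skeletal surjective bonding maps and limit projections
$p_\alpha\colon X\to X_\alpha$. Adding a first term if necessary, we
assume that $X_0$ is a point. Since $p_\alpha$ is a skeletal
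surjection, $V\mapsto\Int\overline{p_\alpha^{-1}(V)}$ is an
isomorphism of $\RO(X_\alpha)$ onto the complete subalgebra
$$\B_\alpha=\{\Int\overline{p_\alpha^{-1}(O)}:O\text{ is open in }
X_\alpha\}$$
of $\B$. Put $\B_\tau=\B$. These algebras increase, and
$\bigcup_{\alpha<\gamma}\B_\alpha$ is dense in $\B_\gamma$ for every
limit ordinal $\gamma\leq\tau$.

Let $\pi_\alpha u$ be the least element of $\B_\alpha$ above $u\in\B$.
Then $\pi_\alpha\pi_\beta=\pi_\alpha$ for $\alpha\leq\beta$, and
$\pi_\alpha(u\wedge b)=\pi_\alpha u\wedge b$ for $b\in\B_\alpha$. In
particular,
\begin{itemize}
\item[(7)] if $b\in\B_\alpha$, then $u\wedge b=0$ iff
$\pi_\alpha u\wedge b=0$.
\end{itemize}
The {\em rank} of $u$ is the set
$q(u)=\{\alpha<\tau:\pi_{\alpha+1}u\neq\pi_\alpha u\}$. The next lemma
goes back to Shchepin \cite{s1}; its skeletal version is
\cite[Proposition 3.4]{v1}.

\begin{lem}\label{rank}
The non-zero elements of finite rank are dense in $\B$.
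\end{lem}

\begin{proof}
We prove the statement for each $\B_\gamma$ by induction on
$\gamma\leq\tau$. The case $\gamma=0$ and the limit steps are clear.
Given a non-zero $b\in\B_{\gamma+1}$, take a non-zero $c\in\B_\gamma$
of finite rank with $c\leq\pi_\gamma b$. Then
$\pi_\gamma(b\wedge c)=c$. Hence $b\wedge c\neq0$ and
$q(b\wedge c)\subset q(c)\cup\{\gamma\}$.
\end{proof}

\begin{lem}\label{drop}
Let $b_i\in\B_{\alpha_i+1}$ for $i\in I$, and suppose that none of the
sets $\{i:\alpha_i=\alpha\}$ belongs to $\F$. Then
$\Ls b_i=\Ls\pi_{\alpha_i}b_i$.
\end{lem}

\begin{proof}
Clearly $\Ls b_i\leq w=\Ls\pi_{\alpha_i}b_i$. If the inequality is
strict, there are $S\in\F$ and a non-zero $c\leq w$ disjoint from all
$b_i$, $i\in S$. By Lemma \ref{rank} we may assume that $q(c)$ is
finite, so $S'=\{i\in S:\alpha_i\notin q(c)\}\in\F$. For $i\in S'$,
(7) gives
$$\pi_{\alpha_i}c\wedge b_i=\pi_{\alpha_i+1}c\wedge b_i=0.$$
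By (7) again, $\pi_{\alpha_i}c\wedge\pi_{\alpha_i}b_i=0$. Thus $c$ is
disjoint from $\bigvee_{i\in S'}\pi_{\alpha_i}b_i\geq w$, a
contradiction.
\end{proof}

The difficulty in the next proof is that $\pi_\alpha(\Ls b_i)$ can be
much smaller than $\Ls\pi_\alpha b_i$. We get round it by projecting
a level set of the quasi $\kappa$-metric in place of the set itself.

\begin{pro}\label{limit}
If all $X_\alpha$ are quasi $\kappa$-metrizable, then so is $X$.
\end{pro}

\begin{proof}
Take a quasi $\kappa$-metric bounded by $1$ on each $X_\alpha$ and
pull it back along $p_\alpha$. We obtain functions
$d_\alpha\colon X\times\B_\alpha\to[0,1]$ satisfying (1)--(4), where
(1) holds because $p_\alpha$ is skeletal. By Lemma \ref{ultra} they
satisfy (6). For $b\in\B_{\alpha+1}$ and $0<s<1$ let
$$b^{\alpha,s}=\Int\overline{\{x:d_{\alpha+1}(x,b)>s\}}\leq b.$$
Define functions $f_k\colon X\times\B\to[0,1]$ recursively. Let
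$f_0(x,u)=1$ if $u=X$, and $f_0(x,u)=0$ otherwise. Let $f_{k+1}(x,u)$
be the supremum of $f_k(x,u)$ and of all the numbers
\begin{equation*}\tag{8}
\min\big\{s,\ d_{\alpha+1}(x,b),\ f_k(x,\pi_\alpha b^{\alpha,s})\big\},
\end{equation*}
where $\alpha<\tau$, $b\in\B_{\alpha+1}$, $b\leq u$ and $0<s<1$. By
induction, $f_k$ satisfies (2), and $f_k(\cdot,u)$ is lower
semicontinuous and vanishes outside $u$.

\smallskip\noindent
{\em Claim $1$. Each $f_k$ satisfies $(6)$.}
\smallskip

This is clear for $k=0$. Assume it for $k$. Let $x=\lim x_i$,
$u=\Ls u_i$ and $\lim f_{k+1}(x_i,u_i)>t>0$. We must show that
$f_{k+1}(x,u)\geq t$. If $f_k(x_i,u_i)>t$ for almost all $i$, this
follows from the inductive hypothesis. Otherwise, after restricting to
a member of $\F$, we have $\alpha_i<\tau$, $s_i>t$ and
$b_i\in\B_{\alpha_i+1}$ such that $b_i\leq u_i$,
$$d_{\alpha_i+1}(x_i,b_i)>t\quad\text{and}\quad
f_k(x_i,\pi_{\alpha_i}b_i^{\alpha_i,s_i})>t.$$
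Put $b=\Ls b_i\leq u$.

Suppose first that $i\mapsto\alpha_i$ is not constant on any member of
$\F$. By monotonicity, $f_k(x_i,\pi_{\alpha_i}b_i)>t$. The inductive
hypothesis and Lemma \ref{drop} give $f_k(x,b)\geq t$, so
$f_{k+1}(x,u)\geq t$.

Suppose now that $\alpha_i=\alpha$ for almost all $i$. Then
$b\in\B_{\alpha+1}$, and $d_{\alpha+1}(x,b)\geq t$ by (6). Fix
$s\in(0,t)$. We check that $b_i^{\alpha,s_i}\leq b^{\alpha,s}$ for
almost all $i$. If not, for almost all $i$ there is a point $y_i$ with
$$d_{\alpha+1}(y_i,b_i)>s_i>t\quad\text{and}\quad
d_{\alpha+1}(y_i,b)\leq s.$$
At the point $y=\lim y_i$, which exists by compactness, we get
$d_{\alpha+1}(y,b)\geq t$ from (6) and $d_{\alpha+1}(y,b)\leq s$ from
(3). This is impossible. It follows that
$f_k(x_i,\pi_\alpha b^{\alpha,s})>t$ for almost all $i$, and the
inductive hypothesis yields $f_k(x,\pi_\alpha b^{\alpha,s})\geq t$.
Hence the number (8) for the triple $\alpha,b,s$ equals $s$. Since
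$s<t$ was arbitrary, $f_{k+1}(x,u)\geq t$.

\smallskip\noindent
{\em Claim $2$. For every $u\in\B$ the set
$G(u)=\bigcup_k\{x:f_k(x,u)>0\}$ is dense in $u$.}
\smallskip

We prove this for $u\in\B_\gamma$ by induction on $\gamma\leq\tau$.
For $\gamma=0$ it follows from the definition of $f_0$. If $\gamma$ is
a limit ordinal, the elements $b\leq u$ of
$\bigcup_{\alpha<\gamma}\B_\alpha$ have dense union in $u$, and
$G(b)\subset G(u)$ for each of them. Let $\gamma=\alpha+1$ and
$0<s<1$. The open set $O_s=\{x:d_{\alpha+1}(x,u)>s\}$ is contained in
$v=\pi_\alpha u^{\alpha,s}\in\B_\alpha$. So $G(v)\cap O_s$ is dense in
$O_s$. Taking $b=u$ in (8), we see that $G(v)\cap O_s\subset G(u)$.
Finally, $\bigcup_sO_s$ is dense in $u$ by (1).

\smallskip
By Claim 1 and Lemma \ref{ultra}, every $f_k(\cdot,u)$ is continuous.
The series $d=\sum_k2^{-k-1}f_k$ converges uniformly, so $d$ satisfies
(2), (3) and (6), and therefore also (4). Claim 2 gives (1).
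\end{proof}

\section{Spaces with countable traces}

We isolate a property shared by the three classes in Theorem
\ref{example}. The {\em trace} of a set $u\subset T$ on a sequence
$\{G_k\}_{k<\omega}$ of open sets is
$\tr(u)=\{k:G_k\cap u\neq\varnothing\}$. We say that $T$ {\em has
countable traces} if there is a relation $\prec$ between non-empty
open subsets of $T$ such that:
\begin{itemize}
\item[(9)] every non-empty open set contains all terms of some
infinite sequence $u_0\prec u_1\prec\cdots$;
\item[(10)] for every sequence $\{G_k\}$ of open sets there is a
countable family $\W$ of subsets of $\omega$ such that, whenever
$v\prec u$, some $E\in\W$ satisfies $\tr(v)\subset E\subset\tr(u)$.
\end{itemize}

\begin{pro}\label{traces}
Every space $T$ of type {\rm(a)}, {\rm(b)} or {\rm(c)} has countable
traces.
\end{pro}

\begin{proof}
In case (a), let $f\colon Y\to T$ be a surjection from a compactum $Y$
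with a $\kappa$-metric $d$, and let $v\prec u$ mean
$\overline v\subset u$. Condition (9) follows from complete
regularity.

In case (b), let $Y=T$, let $f$ be the identity and let $d$ be a
regular quasi $\kappa$-metric. Let $v\prec u$ mean that $u\in\RO(T)$
and $\inf_{x\in v}d(x,u)>0$. To check (9), take a non-empty
$a\in\RO(T)$ and put $g=d(\cdot,a)$. Choose
$\max g>s_0>s_1>\dots>0$ and let $u_i=\Int\overline{\{g>s_i\}}$. Then
$g\geq s_i$ on $u_i$ and $g\leq s_i$ outside $u_i$. In particular
$u_i\subset a$. By (5), $d(x,u_{i+1})\geq s_i-s_{i+1}$ for $x\in u_i$,
so $u_i\prec u_{i+1}$.

We verify (10) in both cases at once. For $H\subset\omega$ let
$$U_H=Y\setminus\overline{\textstyle\bigcup_{k\in H}f^{-1}(G_k)}
\in\RO(Y).$$
For finite $J\subset\omega$ and rational $r>0$ put
$O_{J,r}=\{y:d(y,U_J)>r\}$. Let $\W$ consist of the traces of the
countably many sets $f(O_{J,r})$.

Suppose $v\prec u$ and let $H=\omega\setminus\tr(u)$, so that
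$f^{-1}(u)\subset U_H$. There is a rational $r>0$ such that
$d(\cdot,U_H)>r$ on $f^{-1}(v)$. In case (a) this holds because
$d(\cdot,U_H)$ is positive on the compact set $f^{-1}(\overline v)$,
and in case (b) it follows from (2). By (4) and Dini's theorem, some
finite $J\subset H$ satisfies
$$d(\cdot,U_H)\leq d(\cdot,U_J)<d(\cdot,U_H)+r.$$
Therefore $f^{-1}(v)\subset O_{J,r}\subset U_H$. The trace of
$f(O_{J,r})$ thus contains $\tr(v)$ and misses $H$, as required.

In case (c), let $\mathcal P$ and $s$ witness the $\pi$-FNS property,
and let $v\prec u$ mean $v=u\in\mathcal P$. Then (9) is trivial. The
space $T$ is ccc. Indeed, by the $\Delta$-system lemma any uncountable
family of non-empty members of $\mathcal P$ contains distinct $U,V$
which are contained in the same members of $s(U)\cap s(V)$, and such
$U,V$ cannot be disjoint.

Given $\{G_k\}$, we can therefore choose a countable
$\mathcal A\subset\mathcal P$ such that $s(V)\subset\mathcal A$ for
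all $V\in\mathcal A$, and the members of $\mathcal A$ contained in
$G_k$ have dense union in $G_k$ for each $k$. For $U\in\mathcal P$ let
$U^*$ be the intersection of all members of $s(U)\cap\mathcal A$
containing $U$ (with $U^*=T$ if there are none). This is an open set,
and it misses every $V\in\mathcal A$ that misses $U$, because
$s(V)\subset\mathcal A$. Hence $\tr(U)=\tr(U^*)$. There are only
countably many sets $U^*$, which proves (10).
\end{proof}

\section{An I-favorable space of weight $\aleph_2$}

As in the examples of \cite{z,bjz}, the space will consist of families
of reals subject to restrictions on pairs. Our restrictions link level
$n+1$ of one real to level $n$ of another, and they vary with the
pair. They are built from a standard kind of $n$-linked family.

\begin{lem}\label{linked}
There are sets $D^n_\xi\subset\omega$, for $n\geq1$ and
$\xi<\omega_1$, such that for each $n$:
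\begin{itemize}
\item[(11)] any at most $n$ of the sets $D^n_\xi$ have infinite
intersection;
\item[(12)] if $E\subset\omega$ is infinite, then $E\setminus D^n_\xi$
is finite for at most $n$ indices $\xi$.
\end{itemize}
\end{lem}

\begin{proof}
Fix distinct $t_\xi\in2^\omega$, $\xi<\omega_1$. For a given $n$,
identify $\omega$ with the set of all pairs $(m,A)$, where $m<\omega$,
$A\subset2^m$ and $|A|\leq n$. Let
$D^n_\xi=\{(m,A):t_\xi|m\in A\}$. Any at most $n$ of these sets have a
common element $(m,A)$ for every $m$. Any $n+1$ of them have finite
intersection, because $n+1$ distinct points $t_\xi$ have distinct
restrictions to all large $m$.
\end{proof}

For each $\beta<\omega_2$ fix an injection
$e_\beta\colon\beta\to\omega_1$, and put
$$D^n_{\alpha\beta}=D^n_{\beta\alpha}=D^n_{e_\beta(\alpha)}
\qquad(\alpha<\beta<\omega_2).$$
Let $Z$ be the subspace of
$(\omega^\omega)^{\omega_2}\times2^{[\omega_2]^2}$ consisting of all
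points $(x,z)$ with the following property: for every ordered pair
$(\alpha,\beta)$ of distinct ordinals with $z(\{\alpha,\beta\})=1$,
and every $n<\omega$,
\begin{equation*}\tag{13}
x_\alpha(n+1)\in D^{n+1}_{\alpha\beta}\quad\text{or}\quad
x_\alpha(n+1)\leq x_\beta(n).
\end{equation*}

Let $F\subset\omega_2$ be finite and $N\geq\max\{1,|F|^2\}$. A {\em
condition} $p$ with {\em domain} $F$ and {\em height} $N$ is the list
of the values $x_\alpha|N$, $\alpha\in F$, and $z|[F]^2$ of some point
$(x,z)\in Z$. The set of all points of $Z$ with these values is
denoted by $[p]$. The sets $[p]$ form a clopen base of $Z$. For
$n\geq N$ put
$$D^n(F)=\bigcap\{D^n_{\alpha\beta}:\alpha,\beta\in F,\
\alpha\neq\beta\},$$
with $D^n(F)=\omega$ if $|F|\leq1$. This set is infinite by (11). Two
points, or a point and a condition, {\em agree on} $S\subset\omega_2$
if they have the same values $x_\alpha(n)$, $\alpha\in S$, and the
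same values of $z$ on $[S]^2$, wherever both are defined.

\begin{lem}\label{extend}
Let $p$ be a condition with domain $F$ and height $N$.
\begin{itemize}
\item[(i)] For each $k\in D^N(F)$ there is $(x,z)\in[p]$ with
$x_\alpha(N)=k$ for all $\alpha\in F$.
\item[(ii)] Let $S\subset\omega_2$. Suppose that $(x,z)\in Z$ agrees
with $p$ on $F\cap S$ and that $x_\alpha(N)\in D^N(F)$ for all
$\alpha\in F\cap S$. Then some point of $[p]$ agrees with $(x,z)$
on $S$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Extend $p$ by letting $z$ vanish outside $[F]^2$ and choosing
$x_\alpha(n)\in D^n(F)$ for $\alpha\in F$ and $n\geq N$, with
$x_\alpha(N)=k$. The other coordinates are arbitrary. Then (13) holds
for $n+1<N$ because $p$ is a condition, and its first alternative
holds for $n+1\geq N$.

(ii) Let $z'$ coincide with $z$ on $[S]^2$ and with $p$ on $[F]^2$,
and vanish elsewhere. Put $x'_\alpha=x_\alpha$ for
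$\alpha\notin F\setminus S$. For $\beta\in F\setminus S$, let
$x'_\beta|N$ be given by $p$, and for $n\geq N$ choose
$x'_\beta(n)\in D^n(F)$ so large that
$$x'_\beta(n)\geq x_\alpha(n+1)\quad\text{for all }\alpha\in F\cap S.$$
We need only check (13) for $(x',z')$ and for ordered pairs
$(\alpha,\beta)$ in $F$ which are not contained in $S$. For $n+1<N$ it
holds because $p$ is a condition. For $n+1=N$ we have
$x'_\alpha(N)\in D^N(F)$, by hypothesis or by construction. Let
$n\geq N$. If $\alpha\notin S$, the first alternative holds. If
$\alpha\in S$, then $\beta\in F\setminus S$ and the second alternative
holds.
\end{proof}

\begin{pro}\label{favorable}
The space $Z$ is I-favorable.
\end{pro}

\begin{proof}
After each move $B_k$ of the opponent, Player I selects a condition
$r_k$ with $[r_k]\subset B_k$. Let $S$ be the union of the domains of
all $r_k$. A finite subset of $\omega_2$ contains the domains of only
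countably many conditions. So, starting with the move $Z$ and using
the usual bookkeeping, Player I can ensure that $[r]$ is played at
some stage for every condition $r$ with domain contained in $S$.

Let $p$ be any condition, with domain $F$ and height $N$. Take a point
of $[p]$ given by Lemma \ref{extend}(i), and let $r$ be the condition
with domain $F\cap S$ and height $N+1$ determined by this point.
Player I plays $[r]$ in some round $k$, so
$[r_k]\subset B_k\subset[r]$. Any point of $[r_k]$ satisfies the
hypothesis of Lemma \ref{extend}(ii), and hence agrees on $S$ with a
point of $[p]$. The latter point also belongs to $[r_k]$, since the
domain of $r_k$ lies in $S$. Thus $[p]$ meets $B_k$, and
$\bigcup_kB_k$ is dense.
\end{proof}

\begin{pro}\label{noembedding}
If $T$ has countable traces, then there is no complete embedding of
$\RO(Z)$ into $\RO(T)$.
\end{pro}

\begin{proof}
Suppose $j\colon\RO(Z)\to\RO(T)$ is a complete embedding and $\prec$
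satisfies (9) and (10). For $\gamma<\omega_2$ and $n,k<\omega$ put
$$G^{\gamma,n}_k=j\big(\{(x,z)\in Z:x_\gamma(n)=k\}\big).$$
Since $j$ is complete, $\bigcup_kG^{\gamma,n}_k$ is dense in $T$.
Write $\tr_{\gamma,n}$ for the trace on $\{G^{\gamma,n}_k\}_{k<\omega}$.
Let $\W_\gamma$ be the union, over all $n$, of the countable families
provided by (10) for these sequences.

\smallskip\noindent
{\em Claim $3$. There are $\alpha<\beta<\omega_2$ such that
$E\setminus D^n_{\alpha\beta}$ is infinite for all $n\geq1$ and all
infinite $E\in\W_\alpha\cup\W_\beta$.}
\smallskip

By (12), for each $\gamma$ there is $\xi_\gamma<\omega_1$ such that
$E\setminus D^n_\xi$ is infinite whenever $\xi>\xi_\gamma$, $n\geq1$
and $E\in\W_\gamma$ is infinite. The function
$\gamma\mapsto\xi_\gamma$ takes a constant value $\xi^*$ on a set $A$
of cardinality $\aleph_2$. Take $\beta\in A$ with $A\cap\beta$
uncountable. As $e_\beta$ is injective, $e_\beta(\alpha)>\xi^*$ for
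some $\alpha\in A\cap\beta$. This proves the claim.

\smallskip
Fix such $\alpha$ and $\beta$, and consider the clopen set
$$a=\{(x,z)\in Z:z(\{\alpha,\beta\})=1,\ x_\alpha(0)=x_\beta(0)=0\}.$$
It is non-empty: let $z$ vanish on all other pairs and take
$x_\alpha(n),x_\beta(n)\in D^n_{\alpha\beta}$ for $n\geq1$. By (9)
there are open sets $u_0\prec u_1\prec\cdots$ contained in $j(a)$. Put
$$R_n(u)=\tr_{\alpha,n}(u)\cup\tr_{\beta,n}(u).$$

\smallskip\noindent
{\em Claim $4$. The set $R_N(u_0)$ is infinite for some $N$.}
\smallskip

Let $b=\bigwedge\{c\in\RO(Z):u_0\subset j(c)\}$. By completeness,
$u_0\subset j(b)$, so $b\neq0$. By minimality of $b$, the set $u_0$
meets $j(c)$ for every non-zero $c\leq b$. Choose a condition $p$ with
$[p]\subset b$ whose domain $F$ contains $\alpha$, and let $N$ be its
height. By Lemma \ref{extend}(i), $[p]$ meets $\{x_\alpha(N)=k\}$ for
every $k\in D^N(F)$. Hence $D^N(F)\subset\tr_{\alpha,N}(u_0)$.

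\smallskip\noindent
{\em Claim $5$. If $R_{n+1}(u_i)$ is infinite, then so is
$R_n(u_{i+1})$.}
\smallskip

By symmetry we may assume that $\tr_{\alpha,n+1}(u_i)$ is infinite.
By (10) there is $E\in\W_\alpha$ with
$$\tr_{\alpha,n+1}(u_i)\subset E\subset\tr_{\alpha,n+1}(u_{i+1}).$$
Claim 3 shows that $E\setminus D^{n+1}_{\alpha\beta}$ is infinite. Let
$k$ belong to this set. The open set $u_{i+1}\cap G^{\alpha,n+1}_k$ is
non-empty, so it meets $G^{\beta,n}_m$ for some $m$. Since
$u_{i+1}\subset j(a)$, there is a point of $a$ with $x_\alpha(n+1)=k$
and $x_\beta(n)=m$. Now (13) gives $m\geq k$. Therefore
$\tr_{\beta,n}(u_{i+1})$ is unbounded.

\smallskip
Starting from Claim 4 and applying Claim 5 exactly $N$ times, we find
that $R_0(u_N)$ is infinite. But $u_N\subset j(a)$, so
$R_0(u_N)\subset\{0\}$. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorems 1.1 - 1.2 and Corollaries 1.3 - 1.4}

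\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii). Every compactification of $X$ is I-favorable, so
it is enough to show that each I-favorable compactum $K$ is quasi
$\kappa$-metrizable. We use induction on the weight. If $K$ is
metrizable, take $d(x,u)=\min\{1,\operatorname{dist}(x,K\setminus u)\}$,
with $d(x,K)=1$. Otherwise, represent $K$ as in Theorem \ref{system}.
The spaces of the system are quasi $\kappa$-metrizable by the
inductive hypothesis. Since $K$ is ccc, Proposition \ref{limit}
applies.

(ii)$\Rightarrow$(iii). Take a quasi $\kappa$-metric $d\leq1$ on
$\beta X$. It is uniform by Dini's theorem. The map $u\mapsto u\cap X$
is an isomorphism of $\RO(\beta X)$ onto $\RO(X)$, and
$(x,u\cap X)\mapsto d(x,u)$ is a uniform quasi $\kappa$-metric on $X$.

(iii)$\Rightarrow$(iv). Let $d$ be a uniform quasi $\kappa$-metric.
For a non-empty $u\in\RO(X)$ put $m(u)=\sup_xd(x,u)>0$ and
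$$\sigma(u)=\{x:d(x,u)>m(u)/2\},$$
and put $\sigma(\varnothing)=X$. In round $n$ Player I plays
$\sigma(u_n)$, where $u_n=X\setminus\overline{\bigcup_{k<n}B_k}$.
Suppose that
$$u=\bigwedge_nu_n=X\setminus\overline{\textstyle\bigcup_kB_k}$$
is non-empty. By uniformity, $d(\cdot,u_n)\leq d(\cdot,u)+m(u)/2$ for
some $n$. Since $m(u_n)\geq m(u)$, the function $d(\cdot,u)$ is
positive on $\sigma(u_n)$. So $B_n\subset\sigma(u_n)\subset u$, which
is absurd. Hence the strategy is winning.

(iv)$\Rightarrow$(i) is trivial. The last assertion follows because a
bounded quasi $\kappa$-metric on a compactum is uniform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $X$ be the closure of $Z$ in
$(\omega+1)^{\omega_2\times\omega}\times2^{[\omega_2]^2}$. It is a
zero-dimensional compactum of weight at most $\aleph_2$, and
$\RO(X)\cong\RO(Z)$. By Proposition \ref{favorable}, $X$ is
I-favorable. Propositions \ref{traces} and \ref{noembedding} give the
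statement about complete subalgebras.

It remains to see that the weight is exactly $\aleph_2$. Given
$\aleph_1$ conditions, choose distinct $\alpha,\beta$ outside all their
domains. Changing the value $z(\{\alpha,\beta\})$ to $0$ keeps a point
in $Z$. So none of these conditions defines a subset of the non-empty
open set $\{(x,z)\in Z:z(\{\alpha,\beta\})=1\}$. Thus the
$\pi$-weight of $Z$, and hence that of $X$, is $\aleph_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{range}]
For $\tau\geq\aleph_2$ both assertions fail by Theorem \ref{example}.
The positive part is known. By Theorem \ref{system}, an I-favorable
compactum of weight $\leq\aleph_1$ is the limit of a continuous
well-ordered system of metrizable compacta with skeletal bonding maps,
so it is skeletally Dugundji. By a theorem of Shapiro, such a
compactum is co-absolute to a zero-dimensional Dugundji compactum (see
\cite[Theorem 3.3]{kpv} and \cite[Section 4]{bk}). The latter is
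$\kappa$-metrizable and has the $\pi$-FNS property, and this property
passes to co-absolute spaces \cite[Section 4]{bk}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{boolean}]
A Boolean algebra is regularly filtered iff its Stone space is
skeletally generated, and it is rc-filtered iff its Stone space is
$\kappa$-metrizable (see \cite{hs,s3,v2}). Subalgebras correspond to
continuous images, and the completion of an algebra is the regular
open algebra of its Stone space. So the clopen algebra of the
compactum from Theorem \ref{example} is as required.
\end{proof}

\end{document}
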